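\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theon}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{question}[theo]{Question}

\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}}
\def\Qp{\mathbb{Q}_p} \def\Zp{\mathbb{Z}_p} \def\Cp{\mathbb{C}_p}
\def\Qb{\breve{\mathbb{Q}}_p} \def\Zb{\breve{\mathbb{Z}}_p}
\def\Qt{\mathbb{Q}_p^{\mathrm{t}}} \def\Fpb{\overline{\mathbb{F}}_p}
\def\OO{\mathcal{O}} \def\Sg{\mathscr{S}} \def\U{\mathcal{U}}
\def\La{\Lambda} \def\ph{\varphi} \def\TT{\mathsf{T}}
\DeclareMathOperator{\Is}{Is} \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp} \DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\Gal}{Gal}
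\DeclareMathOperator{\Lie}{Lie} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Isogeny orbits of subvarieties over wildly ramified $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hecke orbit of a proper subvariety of a Siegel modular variety is conjectured to be nowhere dense in the space of $\Cp$-points. We prove that it is nowhere dense among the $K$-points with good reduction, where $K$ is the completion of any Galois extension of $\Qp$ that contains the maximal tame extension and differs from $\overline{\Q}_p$. There is no restriction on the subvariety, the prime, the Newton stratum or the isogenies. The main tool is a Hilbert irreducibility theorem on $p$-adic balls over such fields. The case $K=\Cp$ is not settled.
\end{abstract}

\maketitle

\section*{Introduction}

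Let $Z$ be a closed subvariety of positive codimension in a Siegel modular variety. A folklore conjecture, recorded by Fu (\cite{Fu1} Conj. 1.3), predicts that the Hecke orbit of $Z$ is nowhere dense for the $p$-adic topology on $\Cp$-points. We first prove a Hilbert irreducibility theorem over closed subfields $K\subset\Cp$ with arbitrarily deep wild ramification. We then deduce the predicted nowhere density among the $K$-points with good reduction. This falls short of the conjecture as stated: we reach neither $K=\Cp$ nor the points with bad reduction.

\subsection*{Outline of the sections}

Fix a prime $p$, an integer $g\geq 1$ and an integer $n\geq 3$ prime to $p$. Put $C=\Cp$ and let $\Qt$ be the maximal tame extension of $\Qp$. Let $\Sg$ be the moduli scheme over $\Zb$ of principally polarized abelian varieties of dimension $g$ with symplectic level $n$ structure. Its generic fibre $S$ is geometrically connected of dimension $d=g(g+1)/2$. For a closed subvariety $Z\subset S_C$ set
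$$
\Is(Z)=\{x\in\Sg(\OO_C)\ |\ A_x \text{ is isogenous over } C \text{ to } A_v \text{ for some } v\in Z(C)\}.
$$
The isogenies need not respect polarizations.

Section \ref{sec1} recalls the Tate module $T_x^0$ of the formal group of $A_x$. We use the geometric Sen theory of Pan and Rodr\'iguez Camargo to determine the geometric monodromy of a small ball.

In Section \ref{sec2} we show that, when the Galois group of $K$ is large enough, {\it every open set of $K$-points contains a ball on which the Galois image contains the whole geometric monodromy} (Thm. \ref{theo:hilbert}). Fu proved in \cite{Fu1} that large monodromy is an open dense condition over a finite extension of $\Qb$, in the Hodge--Newton irreducible case. That paper singles out unbounded wild ramification as the obstacle to going further. Ramified specializations of wild covers over discretely valued fields are also studied in \cite{GY}.

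Section \ref{sec3} treats the quasi-isogenies that are integral on the formal group. {\it The part of the orbit that they produce is nowhere dense, even over $\Cp$} (Thm. \ref{theo:integral}).

In Section \ref{sec4} we prove the main theorem. Two kinds of result precede it. The theorem of Maulik and Poonen (\cite{MP}) covers, in good reduction, points and subvarieties with extra endomorphisms. Fu (\cite{Fu2}) proves the conjecture for projective unitary Shimura varieties uniformized by Drinfeld spaces, using compactness. Neither applies to a Hodge generic subvariety of $S$ of positive dimension. A dimension count alone cannot suffice, since a rigid analytic curve can have a dense orbit under a $p$-adic group (\cite{Fu3}).

\begin{theon}[Thm. \ref{theo:main}]
There is an integer $r_0=r_0(g,p)$ with the following property. Let $K$ be a closed subfield of $C$ containing $\Qt$ whose absolute Galois group cannot be topologically generated by $r_0$ elements. Then, for every closed subvariety $Z\subsetneq S_C$, the set $\Is(Z)\cap\Sg(\OO_K)$ is nowhere dense in $\Sg(\OO_K)$.
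\end{theon}

For instance, $K$ may be the fixed field of any nontrivial closed normal subgroup of the wild inertia group, however small (Example \ref{exem:galois}). One may take for $Z$ the closure of the Jacobian locus when $g\geq 4$ (Cor. \ref{coro:jac}).

The proof has three steps.
\begin{itemize}
\item By Section \ref{sec2}, on a suitable ball the Galois images contain all small transvections along $T_x^0$.
\item If a quasi-isogeny from $A_x$ to a point of $Z$ is far from integral on $T_x^0$, some Galois conjugates of that point are Hecke translates of it at prescribed distances. This cannot happen without bound on a proper subvariety.
\item After enlarging $Z$ we are therefore reduced to Section \ref{sec3}.
\end{itemize}
The idea of the second step goes back to Boxall (\cite{Bo}) for torsion points and to Edixhoven and Yafaev (\cite{EY}) for Shimura varieties. See \cite{RY} for Galois orbits inside the Hecke orbit of a single point.

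\section{Background on the connected Tate module}\label{sec1}

Throughout, $K$ is a closed subfield of $C$ containing $\Qt$. It contains $\mu_p$, its residue field is $\Fpb$, its value group is dense, and $G_K=\Gal(\overline K|K)$ is a pro-$p$ group. By the Ax--Sen--Tate theorem, the finite extensions of $\Qb$ inside $K$ have dense union. We fix a generator of $\Zp(1)$ and a field isomorphism $C\simeq\mathbb{C}$.

For $x\in\Sg(\OO_C)$ let $T_x=T_p(A_x)$ and $V_x=T_x[1/p]$, with the Weil pairing $\langle\ ,\ \rangle$. Let $T^0_x\subset T_x$ be the Tate module of the connected part of $A_x[p^\infty]$, and put $V_x^0=T_x^0[1/p]$. The multiplicative part corresponds to $V_x^\mu=(V_x^0)^\perp\subset V_x^0$. Set
$$
Q_x=\{h\in\Sp(T_x)\ |\ (h-1)T_x\subset T_x^0\},\qquad Q_x(M)=\{h\in Q_x\ |\ h\equiv 1 \bmod p^M\}.
$$
The group $Q_x$ acts trivially on $V_x^\mu$. We identify $\mathfrak{sp}(V_x)$ with $\Sym^2V_x$, the element $w^2$ acting by $u\mapsto\langle w,u\rangle w$. Then $\Lie Q_x=\Sym^2V_x^0$. For $x\in\Sg(\OO_K)$ we write $\rho_x$ for the action of $G_K$ on $T_x$.

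By a {\it ball} we mean a closed polydisc $B$ with radius in $|K^\times|$, centred at a point $x\in\Sg(\OO_K)$ and contained in its residue polydisc. The multiplicative, connected and \'etale parts of the universal $p$-divisible group exist over the complete local rings of $\Sg$. Hence $T^0$ and $V^\mu$ are local systems on $B$, while $T/T^0$ and the prime-to-$p$ Tate modules are constant. In particular the image $\Gamma_B$ of $\pi_1(B_C,x)$ in $\Sp(T_x)$ lies in $Q_x$. It tends to $1$ as $B$ shrinks, because a finite \'etale cover splits near a $C$-point.

Let $L_x=\Lie(A_x)(1)\subset V_x\otimes C$ be the Hodge--Tate filtration. It is a Lagrangian subspace contained in $V_x^0\otimes C$. We use two known results.
\begin{enumerate}
\item[(a)] The functor sending a $p$-divisible group over $\OO_C$ to its Tate module with Hodge--Tate filtration is fully faithful (\cite{SW} Thm. B). A connected group has no nonzero map to $\Qp/\Zp$. Hence $V_x^0$ is the smallest $\Qp$-subspace $W$ with $L_x\subset W\otimes C$.
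\item[(b)] A pro-\'etale torsor under a compact $p$-adic Lie group $G$ on a smooth rigid space $X$ over $C$ has a geometric Sen map $T_X\otimes\widehat{\OO}(1)\to\Lie G\otimes\widehat{\OO}$, functorial in $X$ and $G$ (\cite{RC1} Thm. 1.0.4). For the Siegel tower its image at $x$ is the nilradical $\Sym^2L_x$ of the stabilizer of $L_x$ (\cite{Pan} for $g=1$, \cite{RC2} in general).
\end{enumerate}

\begin{lemma}\label{lemma:lie}
Let $V$ be a symplectic $C$-vector space and $\mathfrak g\subset\mathfrak{gl}(V)$ a Lie subalgebra. If $\mathfrak g$ contains $\Sym^2L_i$ for a family of Lagrangians $(L_i)$, then it contains $\Sym^2(\sum_iL_i)$.
\end{lemma}
\begin{proof}
We add one Lagrangian at a time. Suppose that $\Sym^2W\subset\mathfrak g$, that $W$ contains a Lagrangian, and that $L_i\not\subset W$. Since $W^\perp\subset W$, the pairing is nonzero on $W\times L_i$. The bracket $[w^2,l^2]$ is a nonzero constant times $\langle w,l\rangle\, wl$. So $wl\in\mathfrak g$ for $(w,l)$ in a dense open subset of $W\times L_i$, and therefore for all $(w,l)$.
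\end{proof}

\begin{prop}\label{prop:geom}
For every ball $B$ centred at $x$, the group $\Gamma_B$ is open in $Q_x$.
\end{prop}
\begin{proof}
Over $B_C$ the Siegel tower is induced from a $\Gamma_B$-torsor. By (b), $\mathfrak g=\Lie\Gamma_B\otimes C$ contains $\Sym^2L_x$. Let $\Gal(\overline{\Q}_p|\Qp)$ act on $V_x\otimes C$ through $C$. Then $\mathfrak g$ contains $\Sym^2\tau L_x$ for every $\tau$. The sum of the $\tau L_x$ is Galois stable, hence defined over $\Qp$, hence equal to $V_x^0\otimes C$ by (a). Now apply Lemma \ref{lemma:lie}.
\end{proof}

\begin{lemma}\label{lemma:MT}
Let $x\in\Sg(\OO_K)$ satisfy $\rho_x(G_K)\supset Q_x(M)$ for some $M$. Then the Mumford--Tate group of $A_x$ is $\GSp_{2g}$. In particular $\End(A_{x,C})=\Z$.
\end{lemma}
\begin{proof}
An open subgroup of $G_K$ acts through the Mumford--Tate group $H$, by Deligne's theorem on absolute Hodge classes (\cite{De}). So $\Lie H_C\supset\Sym^2L_x$. A subspace stable under $\Sym^2L_x$ either lies in $L_x$ or contains $L_x$. Two nonzero subspaces of this kind cannot be complementary. As $H$ is reductive, it acts irreducibly on $V_x\otimes C$. The Lagrangians $hL_x$, for $h\in H(C)$, therefore span $V_x\otimes C$. Lemma \ref{lemma:lie} gives $H\supset\Sp_{2g}$, and $H$ contains the scalars.
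\end{proof}

\section{Hilbert irreducibility on $p$-adic balls}\label{sec2}

Put $\theta_0=|p|^{p/(p-1)}$. For $\theta_0<\theta<1$ set $\theta'=\max(\theta^2,|p|\theta^{1/p})$. Then $\theta_0<\theta'<\theta$, and the iterates of $\theta\mapsto\theta'$ converge to $\theta_0$. Define
$$
N_\theta=\{a\in K\ |\ |a|\leq\theta\}\,\big/\,\{y^p+e\ |\ y,e\in K,\ |y^p|\leq\theta,\ |e|\leq\theta'\}.
$$
The denominator is an additive subgroup stable under Teichm\"uller representatives, and the quotient is killed by $p$. Thus $N_\theta$ is an $\Fpb$-vector space. Moreover,
\begin{equation}\label{eq:kummer}
|a|,|b|\leq\theta\ \text{ and }\ \frac{1+a}{1+b}\in K^{\times p}\quad\Longrightarrow\quad a=b\text{ in }N_\theta .
\end{equation}
Indeed, if the ratio is $(1+y)^p$ then $|y^p|\leq\theta$, and $|a-b-y^p|\leq\theta'$.

\begin{lemma}\label{lemma:units}
Let $\theta_0<\theta_1<1$. If the group $\{1+u\ |\ |u|<\theta_1\}$ has finite image in $K^\times/K^{\times p}$, then it surjects onto $K^\times/K^{\times p}$.
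\end{lemma}
\begin{proof}
Take $\theta_0<\theta<\theta_1$. By \eqref{eq:kummer} the vector space $N_\theta$ is finite, so it is zero. Put $\eta=(\theta'/\theta)^{1/2}<1$. After multiplication by a $p$-th power, any $a\in K^\times$ satisfies $\eta\theta<|a|\leq\theta$. Then $a=y^p+e$ with $|e|\leq\theta'<\eta|a|$. Hence every element of $K^\times$ has the form $y^p(1+u)$ with $|u|\leq\eta$.

If $\theta_1\leq|u|<1$, write $u=y^p(1+u_1)$ with $|u_1|\leq\eta$. Then $(1+u)(1+y)^{-p}=1+u'$, where
$$
|u'|\leq\max\big(\eta|u|,\,|p||u|^{1/p}\big)\leq\kappa|u|,\qquad \kappa=\max\big(\eta,\,|p|\theta_1^{1/p-1}\big)<1 .
$$
After finitely many such steps $|u|<\theta_1$.
\end{proof}

\begin{lemma}\label{lemma:power}
Let $f\in K\langle z_1,\dots,z_d\rangle$ be a unit with $f(0)=1$. Suppose that the classes of the values $f(z)$, for $z\in\OO_K^d$, lie in a finite subgroup $\Delta\subsetneq K^\times/K^{\times p}$. Then $f$ is a $p$-th power on every polydisc of radius $<1$ centred at $0$.
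\end{lemma}
\begin{proof}
Write $f=1+h$ with $h=\sum_{\alpha\neq 0}a_\alpha z^\alpha$. Choose $\theta_0<\theta<1$ with $\|h\|\leq\theta$. We show that $f$ can be multiplied by a $p$-th power, keeping $f(0)=1$, so that $\|h\|\leq\theta'$. This suffices. Indeed, by iteration $\theta$ approaches $\theta_0$. On the polydisc of radius $r<1$ we eventually have $|h|\leq r\theta<\theta_0$, and the binomial series gives a $p$-th root.

The map $\Fpb^{\,d}\to N_\theta$, $\zeta\mapsto h([\zeta])$, is polynomial, and its coefficients are the classes of the $a_\alpha$. By \eqref{eq:kummer} its image is finite. So it is constant, and every $a_\alpha$ is zero in $N_\theta$.

Write $h=h_0+h_1$, where $h_0$ collects the terms with $\alpha\in p\Z^d$. By what precedes there is a polynomial $c$ with $c(0)=0$ and $\|c\|^p\leq\theta$ such that $\|(1+c)^p-1-h_0\|\leq\theta'$. Then
$$
f(1+c)^{-p}=1+h',\qquad \|h'-h_1\|\leq\theta' .
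$$
It remains to exclude the case $\theta_1:=\|h_1\|>\theta'$. In that case choose $a\in K$ with $|a|=\theta_1$. The reduction of $h'/a$ is a nonzero polynomial with no exponent in $p\Z^d$. Its differential is therefore nonzero at the reduction of some $z_0\in\OO_K^d$. By Hensel's lemma, $h'$ takes on $\OO_K^d$ every value $h'(z_0)+u$ with $|u|<\theta_1$. So the image of $\{1+u\ |\ |u|<\theta_1\}$ lies in $\Delta$. This contradicts Lemma \ref{lemma:units}.
\end{proof}

For a pro-$p$ group $H$, let $\Phi(H)$ be its Frattini subgroup and let $r(H)=\dim\Hom(H,\mu_p)$ be its number of generators. The group $\GL_{2g}(\Zp)$ has finite rank (\cite{DDMS} Ch. 5). We let $r_0$ be the maximum of $r(H)$ over its closed pro-$p$ subgroups.

\begin{theo}\label{theo:hilbert}
Suppose $r(G_K)>r_0$, and let $\U\subset\Sg(\OO_K)$ be open and nonempty. There are a ball $B$ with $B(K)\subset\U$ and an integer $M$ such that $\rho_y(G_K)\supset Q_y(M)$ for all $y\in B(K)$.
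\end{theo}
\begin{proof}
Choose $x\in\U$ for which $r(\rho_x(G_K))$ is maximal, and put $H=\rho_x(G_K)$. Take a ball $B$ centred at $x$, so small that $B(K)\subset\U$, that $\Gamma_B$ is pro-$p$, and that $\Gamma_B\cap H\subset\Phi(H)$. This is possible because $\Phi(H)$ is open in $H$. By Proposition \ref{prop:geom}, only finitely many groups $\Gamma_B$ occur when the radius stays in a compact interval. After shrinking $B$ we may thus assume that $\Gamma_{B'}=\Gamma_B$ for some strictly smaller ball $B'$ centred at $x$.

The image of $\pi_1(B,x)$ in $\GL(T_x)$ is the pro-$p$ group $\Pi=\Gamma_BH$. For $y\in B(K)$, a path from $x$ to $y$ in $B_C$ turns $\rho_y$ into a homomorphism $G_K\to\Pi$. The composite
$$
G_K\xrightarrow{\ \rho_y\ }\Pi\longrightarrow\Pi/\Gamma_B=H/(H\cap\Gamma_B)\longrightarrow H/\Phi(H)
$$
is surjective and independent of $y$. Let $\Delta\subset\Hom(G_K,\mu_p)=K^\times/K^{\times p}$ be the group of characters that factor through it. Since $r(H)\leq r_0$, this is a finite proper subgroup. By the maximality of $r(H)$, every character of $G_K$ with values in $\mu_p$ that factors through some $\rho_y$ lies in $\Delta$.

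Suppose $\Pi\neq H$. Then there is a nontrivial character $\chi:\Pi\to\mu_p$ that kills $H$. It defines a $\mu_p$-torsor on $B$ which is split at $x$. As $\mathrm{Pic}(B)=0$, this is the torsor of $p$-th roots of a unit $f$ with $f(x)=1$. The class of $f(y)$ is $\chi\circ\rho_y\in\Delta$. By Lemma \ref{lemma:power} the torsor splits on $B'$. So $\chi$ kills $\Gamma_{B'}=\Gamma_B$, and $\chi=1$. This is a contradiction.

Hence $\Pi=H$. Each $\rho_y$ surjects onto $H/\Phi(H)$, so it surjects onto $H\supset\Gamma_B$. Finally $\Gamma_B$ contains some $Q_x(M)$, and paths identify $Q_x(M)$ with $Q_y(M)$.
\end{proof}

\section{Quasi-isogenies integral on the formal group}\label{sec3}

In this section $K=C$ is allowed. We write $\lambda_x$ for the polarization of $A_x$.

\begin{defi}
Let $x,v\in\Sg(\OO_C)$.
\begin{enumerate}
\item A quasi-isogeny $\ph:A_x\to A_v$ is symplectic if $\ph^*\lambda_v=s\lambda_x$ with $s\in\Z_{(p)}^\times$. The lattice $\La(\ph)=\ph^{-1}(T_v)\subset V_x$ is then self-dual.
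\item We denote by $\Is^0(Z)$ the set of $x$ admitting a symplectic quasi-isogeny $\ph$ to a point of $Z$ such that $T^0_x\subset\La(\ph)$.
\end{enumerate}
\end{defi}

We need period coordinates. Cover $\Sg$ by finitely many affine opens $X$, each carrying a symplectic basis $(e,e')$ of $H_1^{dR}$ such that $e=(e_1,\dots,e_g)$ spans the Hodge filtration. Let $v\in X(\OO_C)$ and let $w\equiv 0\bmod p^2$ be a symmetric matrix. By Grothendieck--Messing theory (\cite{Me}) there is a unique point
$$
\epsilon(v,w)\equiv v\bmod p^2
$$
whose Hodge filtration, read in $H_1^{dR}(A_v)$, is spanned by $e+e'w$. Every point congruent to $v$ modulo $p^2$ arises in this way. The same theory over $\OO(\widehat X)\langle w/p^2\rangle$ shows that $\epsilon$ is a morphism of formal $\Zb$-schemes.

Fix a finite extension $E$ of $\Qb$, a point $x_0\in\Sg(\OO_E)$ and a chart containing it. We identify $z=(z_1,\dots,z_d)$, the entries of a symmetric matrix, with the point $\epsilon(x_0,z)$. Put $E_\infty=E(A_{x_0}[p^\infty])$.

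\begin{lemma}\label{lemma:extend}
Let $x=\epsilon(x_0,z_0)$ and let $\ph:A_x\to A_v$ be symplectic with $T_x^0\subset\La(\ph)$. There are a finite extension $E'$ of $E$ in $E_\infty$ and a point $\Psi\in\Sg(R)$, where $R=\OO_{E'}\langle z/p^2\rangle$, such that $\Psi(z_0)=v$ and $\ph$ extends to a quasi-isogeny $A_z\to A_{\Psi(z)}$ over $R$.
\end{lemma}
\begin{proof}
Write $T=T_x$ and $\La=\La(\ph)$. By duality $T^0\subset\La\subset T+V^\mu$. It follows that
$$
\La\cap V^0=T^0+(\La\cap V^\mu),\qquad (h-1)\La\subset T^0\ \text{ for all }h\in Q_x .
$$
Put $\La_1=\La\cap T$ and $\La_2=\La_1+(\La\cap V^\mu)$. We realize $\La_1$, $\La_2$ and $\La$ in turn by abelian schemes over $R$ quasi-isogenous to $A_z$.

The lattice $\La_1$ is the preimage of a sublattice of $T/T^0$. Up to a power of $p$, it is obtained by dividing by the preimage of a finite subgroup of the constant \'etale part. The lattice $\La_2$ is then obtained by dividing by a finite subgroup of the split multiplicative part. Both subgroups are finite flat. Call the result $A_2$.

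The geometric monodromy acts trivially on $\La/\La_2$. Transporting this group to $x_0$, we see that for a suitable $E'\subset E_\infty$ it consists of torsion points of $A_2$ defined over $R[1/p]$. They extend to $R$, which is normal. Since $\La\cap V^0\subset\La_2$, they map injectively to the \'etale part of $A_2[p^\infty]$. So they form a constant closed subgroup scheme, and we divide by it.

The prime-to-$p$ torsion is constant over $R$. So the prime-to-$p$ part of $\ph$ and the level structure of $v$ extend as well. The quasi-polarization $s\lambda_z$ induces a principal polarization on the generic fibre of the resulting abelian scheme, hence over the normal ring $R$.
\end{proof}

Let $\|\cdot\|_k$ be the Gauss norm on the polydisc $|z|\leq|p|^k$. The next lemma uses Bautin's idea of controlling a family of series by the ideal of its coefficients (cf. \cite{FY}).

\begin{lemma}\label{lemma:bautin}
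Let $X$ be one of the charts and $F\neq 0$ a regular function on $X_C$. There is an integer $D$ with the following property. For every $\Psi$ as in Lemma \ref{lemma:extend} with $\Psi(0)\in X(\OO_C)$, the series $u=F\circ\Psi=\sum u_\alpha z^\alpha$ is nonzero, and
$$
|u_\alpha|\,|p|^{k|\alpha|}\leq|p|\,\|u\|_k\qquad\text{for all }k\geq 6\text{ and }|\alpha|>D .
$$
\end{lemma}
\begin{proof}
Put $v_0=\Psi(0)$. For $|z|\leq|p|^4$, evaluation at $z$ and at $0$ define the same map $R\to\OO_C/p^2$. Hence $\Psi(z)=\epsilon(v_0,w(z))$ with $|w(z)|\leq|p|^2$, and the quasi-isogenies at $z$ and at $0$ induce the same map on $H_1^{dR}[1/p]$.

Divide this map by $\sqrt s$. It becomes symplectic and preserves the Hodge filtrations at $0$. If $(\tilde e,\tilde e')$ is the basis at $v_0$, it is given by $e\mapsto\tilde ea$ and $e'\mapsto\tilde eb+\tilde e'\delta$. Here $a^{-1}=\delta^t$, and $c=a^{-1}b$ is symmetric. It sends $e+e'z$ to $\tilde ea(1+cz)+\tilde e'\delta z$. So $1+cz$ is invertible whenever $|z|\leq|p|^4$, and
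$$
w(z)=\delta z(1+cz)^{-1}\delta^t .
$$
As $\delta$ is invertible, $\Psi$ is a local isomorphism at $0$. Since $X_C$ is irreducible, $u\neq 0$.

Take $z=t\,\xi\xi^t$ with $\xi\in\OO_C^g$ and $|t|\leq|p|^4$. The invertibility of $1+cz$ gives $|\xi^tc\,\xi|<|p|^{-4}$, so $|c|\leq|p|^{-5}$. The bound on the linear term of $w$ gives $|\delta\xi|^2|p|^4\leq|p|^2$, so $|\delta|\leq|p|^{-1}$. Thus the triples $(v_0,\delta,c)$ lie in a fixed affinoid $Y$. For $|z|\leq|p|^6$, all the series $u$ are specializations of the single series
$$
F\big(\epsilon(v_0,\delta z(1+cz)^{-1}\delta^t)\big)=\sum_\alpha U_\alpha z^\alpha\in\OO(Y)\langle z/p^6\rangle .
$$
The ideal generated by the $U_\alpha$ is generated by those with $|\alpha|\leq D_0$, for some $D_0$. It is closed. By the open mapping theorem there is a constant $C_0$ such that
$$
|U_\alpha(y)|\leq C_0\|U_\alpha\|\max_{|\beta|\leq D_0}|U_\beta(y)|\qquad\text{for all }\alpha\text{ and all }y\in Y(C).
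$$
Since $\|U_\alpha\||p|^{6|\alpha|}\to 0$, we can choose $D\geq D_0$ with $C_0\|U_\alpha\||p|^{6(|\alpha|-D_0)}\leq|p|$ for $|\alpha|>D$. This $D$ works.
\end{proof}

\begin{theo}\label{theo:integral}
For every closed subvariety $Z\subsetneq S_C$, the set $\Is^0(Z)\cap\Sg(\OO_K)$ is nowhere dense in $\Sg(\OO_K)$.
\end{theo}
\begin{proof}
The points $x_0$ as above with $E\subset K$ are dense in $\Sg(\OO_K)$. Fix one, and fix $k\geq 6$. We look for a nonempty open set of $K$-points in $|z|\leq|p|^k$ that avoids $\Is^0(Z)$.

On each chart $X$ choose a regular function $F\neq 0$ on $X_C$ vanishing on $Z$. Let $D$ work in Lemma \ref{lemma:bautin} for all these functions. The group $G=\Gal(\overline E|E_\infty)$ acts continuously on $C$, hence on the coefficients of $F$. The $\OO_C$-module $\mathscr L$ spanned by the orbit of $F$ is open in its $C$-span, which has finite dimension. So there is an open subgroup $G'\subset G$ such that, on every chart,
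$$
\sigma F-F\in p\mathscr L\qquad\text{for all }\sigma\in G' .
$$
The group $\Gal(E_\infty|E)$ embeds in $\GL_{2g}(\Zp)$. Hence only finitely many primes divide the supernatural index of $G'$ in $\Gal(\overline E|\Qb)$. Choose distinct primes $\ell_1,\dots,\ell_d>\max(D,p)$ that do not divide it, and set
$$
y=\big(p^kp^{1/\ell_1},\dots,p^kp^{1/\ell_d}\big)\in K^d .
$$
The $G'$-orbit of $y$ consists of all the $\zeta y$ with $\zeta\in\prod_i\mu_{\ell_i}$. We claim that no $z_0$ with $|z_0-y|\leq|p|^{k+1}$ lies in $\Is^0(Z)$.

Suppose that one does. Lemma \ref{lemma:extend} gives a map $\Psi$. Take a chart containing $\Psi(0)$ and put $u=F\circ\Psi$, so that $u(z_0)=0$. The map $\Psi$ commutes with $G$. Hence $\|F'\circ\Psi\|_k\leq\|u\|_k$ for all $F'\in\mathscr L$. For $\sigma\in G'$ we obtain
$$
|u(\sigma z_0)|=\big|(\sigma^{-1}F-F)(\Psi(z_0))\big|\leq|p|\,\|u\|_k .
$$
As $|\sigma z_0-\sigma y|\leq|p|^{k+1}$, it follows that $|u(\zeta y)|\leq|p|\,\|u\|_k$ for all $\zeta$. By Lemma \ref{lemma:bautin} the same bound holds for the truncation of $u$ in degrees $\leq D$. Fourier inversion on $\prod_i\mu_{\ell_i}$ now gives
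$$
|u_\alpha y^\alpha|\leq|p|\,\|u\|_k\qquad\text{for }|\alpha|\leq D .
$$
But $\|u\|_k\neq 0$ is attained by a term with $|\alpha|\leq D$. For that term $|u_\alpha y^\alpha|=|p|^{\sum\alpha_i/\ell_i}\|u\|_k$, and $\sum\alpha_i/\ell_i<1$. This is a contradiction.
\end{proof}

\section{A nowhere density theorem}\label{sec4}

\subsection{Subvarieties contained in their Hecke translates}

For self-dual lattices $\La,\La'$ let $\dist(\La,\La')$ be the least $m\geq 0$ with $p^m\La'\subset\La$. It is symmetric by duality. Let $\TT_m$ be the finite Hecke correspondence on $S$ defined as follows. It relates $v$ and $v'$ when there is a $p$-power quasi-isogeny $\psi:A_v\to A_{v'}$, preserving polarizations and level structures, with $\dist(T_v,\La(\psi))=m$.

\begin{lemma}\label{lemma:hecke}
Let $W\subset S_C$ be a nonempty closed subvariety of pure dimension. Suppose that each irreducible component contains a point with Mumford--Tate group $\GSp_{2g}$. If $W\subset\TT_mW$ for infinitely many $m$, then $W=S_C$.
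\end{lemma}
\begin{proof}
If $W$ were finite, some pair $v,v'\in W$ would be related by quasi-isogenies with two different values of $m$. But $\End(A_v)=\Z$, so these quasi-isogenies differ by a sign. Hence $\dim W>0$.

The connected algebraic monodromy group of a polarized variation of Hodge structure is normal in the derived generic Mumford--Tate group (\cite{An} Thm. 1). On the smooth locus of a component of $W$ it is nontrivial, because the period map is not constant. So it is $\Sp_{2g}$. The closure of the monodromy in $\Sp_{2g}(\Zp)$ is then open, since its Lie algebra is a nonzero ideal.

Let $S_\infty\to S_C$ be the $\Sp_{2g}(\Zp)$-torsor of symplectic bases of the Tate module. The group $\Sp_{2g}(\Qp)$ acts on the scheme $S_\infty$. By the above, the preimage of $W$ has finitely many irreducible components $W_1,\dots,W_t$, each with open stabilizer.

The elements $h$ with $\dist(\Zp^{2g},h\Zp^{2g})=m$ form a compact set, so they give finitely many translates $W_jh$. If $W\subset\TT_mW$, then $W_1$ lies in one of these translates, and equals it for reasons of dimension. The same $j$ occurs for infinitely many $m$. The stabilizer of $W_1$ is therefore an unbounded open subgroup of $\Sp_{2g}(\Qp)$. By a theorem of Tits (\cite{Pr}), such a subgroup is the whole group. So $W$ contains the image in $S(\mathbb C)$ of an orbit of the level $n$ subgroup of $\Sp_{2g}(\Z[1/p])$ on Siegel space. That subgroup is dense in $\Sp_{2g}(\mathbb R)$ by strong approximation, whence $W=S_C$.
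\end{proof}

\subsection{Bounding denominators on the formal group}

\begin{prop}\label{prop:bound}
Let $Z\subsetneq S_K$ be a closed subvariety and $M\geq 0$. There is an integer $k\geq 0$ with the following property. Let $x\in\Sg(\OO_K)$ satisfy $\rho_x(G_K)\supset Q_x(M)$, and let $\ph:A_x\to A_v$ be symplectic with $v\in Z(C)$. Then $p^kT_x^0\subset\La(\ph)$.
\end{prop}
\begin{proof}
Consider $(x,\ph,v)$ as in the statement. Both $v$ and $\ph$ are defined over $\overline K$. Put $\La=\La(\ph)$ and suppose that $p^kT^0_x\not\subset\La$. There are then $w\in T_x^0$ and $k'>k$ such that $w'=p^{k'}w$ is primitive in $\La$. For $0\leq m\leq 2k-M$, the transvection
$$
1+p^{2k'-m}w^2=1+p^{-m}w'^{\,2}
$$
lies in $Q_x(M)$. So it equals $\rho_x(\sigma)$ for some $\sigma\in G_K$. Since $\La$ is self-dual, $\dist(\La,\rho_x(\sigma)\La)=m$.

The conjugate $\sigma(\ph):A_x\to A_{\sigma v}$ has lattice $\rho_x(\sigma)\La$. Moreover $G_K$ acts trivially on the prime-to-$p$ Tate modules of $A_x$. Therefore $\sigma(\ph)\circ\ph^{-1}$ acts as $\sigma$ on those of $A_v$. It is thus a $p$-power quasi-isogeny preserving level structures, and it preserves polarizations. We have shown:
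\begin{equation}\label{eq:conj}
\text{for each }m\leq 2k-M\text{ there is }\sigma\in G_K\text{ with }v\in\TT_m(\sigma v).
\end{equation}

If the proposition fails, there is such a triple $(x_k,\ph_k,v_k)$ for every $k$. Let $W\subset Z$ be minimal among the closed $K$-subvarieties that contain $v_k$ for infinitely many $k$. It is irreducible over $K$. For any fixed $m$, \eqref{eq:conj} shows that the closed $K$-subvariety $W\cap\TT_mW$ contains $v_k$ for infinitely many $k$. Hence $W\subset\TT_mW$ for all $m$.

The geometric components of $W$ are conjugate under $G_K$. Each therefore contains a point $\sigma v_k$, whose abelian variety is isogenous to $A_{x_k}$. By Lemmas \ref{lemma:MT} and \ref{lemma:hecke} we get $W=S_K$. This contradicts $Z\neq S_K$.
\end{proof}

\subsection{Nowhere density of isogeny orbits}

\begin{theo}\label{theo:main}
Let $K$ be a closed subfield of $C$ containing $\Qt$ with $r(G_K)>r_0$. For every closed subvariety $Z\subsetneq S_C$, the set $\Is(Z)\cap\Sg(\OO_K)$ is nowhere dense in $\Sg(\OO_K)$.
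\end{theo}
\begin{proof}
A point isogenous to a $K$-point lies in $S(\overline K)$. The Zariski closure of $Z(C)\cap S(\overline K)$ is defined over a finite extension of $K$. Let $Z_1\subsetneq S_K$ be the union of its conjugates. Let $Z_2$ be the union of $Z_1$ and the locus of quotients $A_v/N$, with any level structure, where $v\in Z_1$ and $N\subset A_v[p]$ is maximal isotropic. This is again a closed $K$-subvariety of dimension $<d$.

Let $\U\subset\Sg(\OO_K)$ be open and nonempty. Take $B$ and $M$ from Theorem \ref{theo:hilbert}. Take $k$ from Proposition \ref{prop:bound}, applied to $Z_2$ and $M$. Put
$$
Z_3=\bigcup_{m\leq k}\TT_mZ_2\subsetneq S_K .
$$
We claim that $\Is(Z)\cap B(K)\subset\Is^0(Z_3)$. By Theorem \ref{theo:integral}, this yields a nonempty open subset of $\U$ disjoint from $\Is(Z)$, as required.

Let $x\in B(K)$ and let $\ph:A_x\to A_v$ be an isogeny with $v\in Z_1$. By Lemma \ref{lemma:MT} we have $\End(A_{x,C})=\Z$, so $\ph^*\lambda_v=s\lambda_x$ for a positive integer $s$. If the $p$-adic valuation of $s$ is odd, compose $\ph$ with a quotient map $A_v\to A_v/N$ as above. After division by a power of $p$, we obtain a symplectic quasi-isogeny to a point of $Z_2$. Its lattice $\La$ contains $p^kT_x^0$.

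Let $(T_x^0)^\vee=\{u\in V_x\ |\ \langle u,T_x^0\rangle\subset\Zp\}$, which contains $T_x^0$. Set
$$
\La'=T_x^0+\big(\La\cap(T_x^0)^\vee\big).
$$
The dual of $\La'$ is $(T_x^0)^\vee\cap(\La+T_x^0)$, which equals $\La'$ by the modular law. Moreover $p^k\La'\subset\La$. So $\La'$ is the lattice of a symplectic quasi-isogeny from $A_x$ to a point of $Z_3$. Since $T_x^0\subset\La'$, the claim follows.
\end{proof}

\begin{exem}\label{exem:galois}
The wild inertia group of $\Qp$ is free pro-$p$ of infinite rank (\cite{NSW} 7.5.1). None of its nontrivial closed normal subgroups is finitely generated (\cite{RZ} \S 8.6). Theorem \ref{theo:main} thus applies to the completion of every Galois extension of $\Qt$ other than $\overline{\Q}_p$. This includes $\Qt$ itself, and perfectoid fields such as the completions of $\Qt(\mu_{p^\infty})$ and of the maximal abelian extension of $\Qt$.
\end{exem}

\begin{coro}\label{coro:jac}
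Let $g\geq 4$ and let $K$ be as in Theorem \ref{theo:main}. There is a dense open subset of $\Sg(\OO_K)$ on which $A_x$ is isogenous over $C$ to no Jacobian and to no product of Jacobians.
\end{coro}
\begin{proof}
Take for $Z$ the closure of the Jacobian locus. It contains the products of Jacobians and has dimension $3g-3<d$.
\end{proof}

\begin{rema}
The analogous statement over $\Qp$ is false, already for a point. Take an elliptic curve over $\Zp$ with ordinary reduction and Serre--Tate parameter $q$ of infinite order. The prime-to-$p$ endomorphisms of its special fibre lift to isogenies onto curves over $\Zp$ with parameters $q^a$. The exponents $a$ are dense in an open subgroup of $\Zp^\times$.
\end{rema}

\begin{rema}
For $K=\Cp$, only Theorem \ref{theo:integral} survives. The field of definition of a point $x$ may then contain so much of the torsion of $A_x$ that no Galois conjugation moves $\La(\ph)$, and the proof of Proposition \ref{prop:bound} gives nothing.
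\end{rema}

\begin{question}
Does Theorem \ref{theo:main} hold with $S(K)$ in place of $\Sg(\OO_K)$? At a point of bad reduction the prime-to-$p$ torsion is tamely ramified, so the primes $\ell_i$ in the proof of Theorem \ref{theo:integral} can no longer be chosen in the same way.
\end{question}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem{Bo} J. Boxall, \emph{Sous-vari\'et\'es alg\'ebriques de vari\'et\'es semi-ab\'eliennes sur un corps fini}, in Number Theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. 215, 1995.

\bibitem{De} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

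\bibitem{EY} B. Edixhoven and A. Yafaev, \emph{Subvarieties of Shimura varieties}, Ann. of Math. 157 (2003).

\bibitem{FY} J.-P. Fran\c{c}oise and Y. Yomdin, \emph{Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. 146 (1997).

\bibitem{Fu1} Y. Fu, \emph{Towards the $p$-adic nowhere density conjecture of Hecke orbits}, arXiv:2506.06932.

\bibitem{Fu2} Y. Fu, \emph{Hecke orbits on globally Drinfeld-uniformized Shimura varieties are $p$-adically nowhere dense}, arXiv:2610.28869.

\bibitem{Fu3} Y. Fu, \emph{A rigid analytic curve can have a dense $p$-adic orbit}, arXiv:2610.12759.

\bibitem{GY} H. Guo and Z. Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.

\bibitem{MP} D. Maulik and B. Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. 161 (2012).

\bibitem{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.

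\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Pan} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022).

\bibitem{Pr} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982).

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{RY} R. Richard and A. Yafaev, \emph{Inner Galois equidistribution in $S$-Hecke orbits}, arXiv:1711.03009.

\bibitem{RC1} J. E. Rodr\'iguez Camargo, \emph{Geometric Sen theory over rigid analytic spaces}, arXiv:2205.02016.

\bibitem{RC2} J. E. Rodr\'iguez Camargo, \emph{Locally analytic completed cohomology}, arXiv:2209.01057.

\bibitem{SW} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Cambridge J. Math. 1 (2013).

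\end{thebibliography}
\end{document}
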